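\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rank}{rank}

\title{Equivalence Testing for Weighted Pushdown Automata\\
in Time Polynomial in the Number of Turns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equivalence problem for weighted pushdown automata and
context-free grammars with a bounded number of turns. We show that two
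inequivalent $k$-turn grammars of total size $s$, with weights in any
field, differ on a word of length $O(s^7k^{15})$. The exponents do not
depend on $k$. Over the rationals, this gives a randomized equivalence
test whose running time is polynomial in the input length and in $k$. In
particular, language equivalence of unambiguous $k$-turn pushdown automata
is in $\mathsf{coRP}$, even when $k$ is part of the input, in unary. The
best published bound known to us is $\mathsf{coNP}$, for deterministic
automata and fixed $k$.

When the number of turns is finite but no bound on it is given, we obtain
a distinguishing word of length $2^{O(s)}$. This is optimal up to the
constant in the exponent.
\end{abstract}

\section{Introduction}

A weighted context-free grammar assigns to every word the total weight of
its derivation trees. The \emph{multiplicity equivalence} problem asks
whether two grammars assign the same weight to every word. A word on which
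they differ is called a \emph{witness}. If the grammars are unambiguous and
all rules have weight $1$, the problem is ordinary language equivalence.
Both questions are long-standing open problems of formal language
theory~\cite{BCNSW23,Mak22}. They contain the equivalence problem for
deterministic pushdown automata, solved by S\'enizergues~\cite{Sen97}.
Multiplicity equivalence is also interreducible with language equivalence
of probabilistic pushdown automata~\cite{FJKW14}.

Comparing two grammars on all words up to a given length is an instance of
polynomial identity testing, and so it can be done efficiently with
randomness. The difficulty is to bound the length of a shortest witness.

A \emph{turn} of a pushdown automaton is a switch from pushing to popping.
Automata with a bounded number of turns were introduced by Ginsburg and
Spanier~\cite{GS66}. They correspond to the ultralinear grammars, and
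one-turn automata correspond to the linear grammars. Language equivalence
of nondeterministic automata is undecidable already for one
turn~\cite{BB74}. For \emph{deterministic} finite-turn automata,
Valiant~\cite{Val74} proved that equivalence is decidable, and
Beeri~\cite{Bee76} gave a doubly exponential time bound.
S\'enizergues~\cite{Sen03} showed that this problem is in $\mathsf{coNP}$
for every fixed number of turns.

The published results on multiplicity equivalence are more limited. For
linear grammars in which a special symbol marks the turn, the problem
reduces to equivalence of weighted two-tape automata
(see~\cite{BCNSW23}). That problem was shown to be decidable by Harju and
Karhum\"aki~\cite{HK91}, and Worrell~\cite{Wor13} gave a randomized
polynomial-time test. Balaji et al.~\cite{BCNSW23} placed multiplicity
equivalence on a bounded language $w_1^*\cdots w_m^*$ in
$\mathsf{coRP}^{\mathsf{PP}}$. Without markers, derivations that turn at
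different places in a word can cancel one another, and the reduction to
multitape automata does not apply.

Our main result is a bound on witnesses that is polynomial in the size and
the number of turns together. It needs neither determinism nor markers.

\begin{theorem*}[Theorem~\ref{thm:witness}]
Two inequivalent $k$-turn weighted grammars of total size $s$, over any
field, have a witness of length $O(s^7k^{15})$.
\end{theorem*}

The dependence on $k$ matters, because a finite-turn grammar of size $s$
can make $2^{\Theta(s)}$ turns. A bound of the form $s^{O(k)}$ would be
doubly exponential for such grammars, while the theorem gives the correct
order $2^{\Theta(s)}$ (Corollary~\ref{cor:ultralinear}). It also gives the
following algorithm.

\begin{theorem*}[Theorem~\ref{thm:test}]
Equivalence of $k$-turn weighted grammars, or $k$-turn weighted pushdown
automata, over $\Q$ can be tested with one-sided error in time polynomial
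in the input length and in $k$.
\end{theorem*}

To prove the bound, we take the difference $f$ of the two series and
consider its lowest nonzero homogeneous part. We cut its words into $O(k)$
consecutive windows, and evaluate each window at weighted cyclic shift
matrices. The windows are made as long as possible, subject to the value
being nonzero. If they cover the whole word, then small matrices detect
$f$, and a degree count gives a short witness.

Otherwise, we delete one edge from each cycle and take the alternating sum
of the resulting evaluations. The leading term of this matrix is a full
cyclic diagonal, so the matrix is nonsingular. On the other hand, it is a
sum over derivation trees with one marked letter in each window, and a
marked letter contributes a matrix of rank one. Cutting a tree at a marked
letter also cuts the word at a second place, which may destroy the gain in
rank. We use two different cycle lengths and transpose every second window.
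With this pattern, every tree with at most $k$ turns has a cut at which the
gain survives. Hence the matrix is singular, a contradiction.

Several ingredients have precedents. Matrix substitutions are used for
noncommutative identity testing by Bogdanov and Wee~\cite{BW05} and for
multitape automata by Worrell~\cite{Wor13}. Makarov~\cite{Mak22} discusses
them as an approach to unambiguous grammars. The rank bound across a cut
goes back to Nisan~\cite{Nis91}. Our lower bound on the rank is a cyclic
form of the extreme-diagonal argument of Gurjar, Korwar and
Saxena~\cite[Lemma~3.2]{GKS17}. Derksen and Makam~\cite{DM17} bound matrix
dimensions by comparing ranks at substitutions of neighbouring sizes.
Limaye, Malod and Srinivasan~\cite{LMS16} prove lower bounds for skew
circuits by choosing the row and column positions of a coefficient matrix
to defeat a nested pairing. The proof of Theorem~\ref{thm:witness} is
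self-contained.

\section{Preliminaries}

\subsection{Definitions and notation}

Throughout, $\F$ is a field, $\Sigma$ is a finite alphabet, $\eps$ is the
empty word, and $[n]=\{1,\dots,n\}$. A \emph{series} is a function
$f\colon\Sigma^*\to\F$. The \emph{order} of a nonzero series is the least
length of a word $w$ with $f(w)\ne0$.

Given square matrices $X(a)$ for $a\in\Sigma$, we put
$X(a_1\cdots a_n)=X(a_1)\cdots X(a_n)$. The empty product is the identity.
The matrix unit $e_{x,y}$ has a $1$ in position $(x,y)$ and zeros
elsewhere. A \emph{monomial matrix} has exactly one nonzero entry in each
row and each column, and so it is nonsingular.

The \emph{relative rank} of an $n\times n$ matrix $M$ is
$\rho(M)=\rank(M)/n$. For polynomial entries, the rank is taken over the
field of fractions. We have
\[
 \rho(M+M')\le\rho(M)+\rho(M'),\qquad
 \rho(MM')\le\min\{\rho(M),\rho(M')\}.
\]

\subsection{Weighted grammars}

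A \emph{weighted grammar} is a context-free grammar in which each rule
$A\to\gamma$ has a weight in $\F$. A rule may be listed more than once. The
\emph{size} of the grammar is the sum of $1+|\gamma|$ over its rules. The
nodes of a derivation tree are its rule applications. Thus a node has one
child for each nonterminal in $\gamma$, and it \emph{emits} the letters in
$\gamma$. The weight $\wt(T)$ of a tree is the product of the weights of
its rules. Its \emph{length} is the length of the word it derives. A tree
is \emph{complete} if its root rewrites the start symbol $S$.

We always assume that each word has only finitely many complete trees. The
series of the grammar maps a word to the total weight of these trees. Two
grammars are \emph{equivalent} if their series are equal.

Nonterminals that occur in no complete tree can be deleted in polynomial
time, and we assume that this has been done. Then each word has finitely
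many trees rooted at any given nonterminal. In particular, the unit rules
$A\to B$ form no cycle.

\subsubsection{Finite-turn grammars}

\begin{definition}
A \emph{turn} of a derivation tree is a leaf, that is, a node whose rule
has no nonterminal on its right-hand side. For $k\ge1$, a grammar is
\emph{$k$-turn} if every complete tree has at most $k$ turns. It is
\emph{finite-turn}, or \emph{ultralinear}, if it is $k$-turn for some $k$.
\end{definition}

A grammar is \emph{basic} if all its rules have one of the forms
\[
 A\to\eps,\qquad A\to B,\qquad A\to aB,\qquad A\to Ba,\qquad A\to BC .
\]

\begin{lemma}\label{lem:basic}
Given two $k$-turn grammars of total size $s$, one can construct in
polynomial time a basic $k$-turn grammar with at most $s+1$ nonterminals
whose series is the difference of their series.
\end{lemma}

\begin{proof}
Take the disjoint union. Add a new start symbol with unit rules of weights
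$1$ and $-1$ to the two old start symbols. Now let $A\to\gamma$ be a rule
that is not basic. Using a new nonterminal $A'$, replace it by
\[
\begin{cases}
 A\to aA' & \text{if }\gamma=a\gamma',\\
 A\to A'a & \text{otherwise, if }\gamma=\gamma'a,\\
 A\to BA' & \text{otherwise, where }\gamma=B\gamma',
\end{cases}
\]
with the same weight, and add $A'\to\gamma'$ with weight $1$. In the last
case $\gamma'$ contains a nonterminal. Hence each replacement gives a
bijection on complete trees that preserves words, weights and numbers of
turns. An original rule $A\to\gamma$ causes at most $|\gamma|$
replacements.
\end{proof}

\subsubsection{Pushdown automata}

A transition of a \emph{weighted pushdown automaton} goes from one state to
another, reads a letter or $\eps$, and has a weight. It pushes a specified
symbol, pops a specified symbol, or is \emph{neutral} and leaves the stack
unchanged. A run is \emph{balanced} if it starts and ends with an empty
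stack. It is \emph{accepting} if, in addition, it goes from the initial
state to a final state. Its weight is the product of the weights of its
transitions. We assume that each word has finitely many accepting runs, and
the series of the automaton sums their weights.

A turn of a run is a pop whose preceding stack operation is a push. The
automaton is \emph{$k$-turn} if every accepting run has at most $k$ turns.
The next lemma is a form of the classical correspondence of~\cite{GS66}
that preserves weights.

\begin{lemma}\label{lem:pda}
A $k$-turn weighted pushdown automaton can be converted in polynomial time
to a $k$-turn weighted grammar with the same series.
\end{lemma}

\begin{proof}
For states $p,q$, introduce four nonterminals for balanced runs from $p$ to
$q$. The nonterminal $\mathsf N_{pq}$ stands for runs with no stack
operation, $\mathsf W_{pq}$ for runs that contain a pop, and
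$\mathsf V_{pq}$ for runs that end with a pop. The nonterminal
$\mathsf B_{pq}$ stands for runs whose first move is a push that is matched
by the last move. The rules are
\begin{align*}
 \mathsf N_{pp}&\to\eps, &
 \mathsf N_{pq}&\to x\,\mathsf N_{p'q},\\
 \mathsf W_{pq}&\to \mathsf W_{pq'}\,y\mid\mathsf V_{pq}, &
 \mathsf V_{pq}&\to x\,\mathsf V_{p'q}\mid\mathsf B_{pq}\mid
                   \mathsf B_{pz}\mathsf V_{zq},
\end{align*}
where $x$ and $y$ are read by neutral transitions $p\to p'$ and $q'\to q$,
and $z$ is any state. We also have
\[
 \mathsf B_{pq}\to x\,\mathsf N_{p'q'}\,y\mid x\,\mathsf W_{p'q'}\,y
\]
for each push $p\to p'$ reading $x$ and each pop $q'\to q$ of the same
symbol reading $y$. The weight of a rule is the product of the weights of
the transitions it uses. Finally, add
$S\to\mathsf N_{pq}\mid\mathsf W_{pq}$ for the initial state $p$ and every
final state $q$.

Each accepting run has exactly one decomposition by these rules. If the run
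uses the stack, the leaves of its tree correspond to its turns. Otherwise
the tree has one leaf.
\end{proof}

\section{Short witnesses for $k$-turn grammars}

In this section we fix a basic $k$-turn grammar with $r$ nonterminals. We
assume that its series $f$ is nonzero and has order $d\ge1$. The goal is to
bound $d$.

\subsection{From small matrices to short words}

We first show that it is enough to detect the lowest part of $f$ with small
matrices.

\begin{lemma}\label{lem:degree}
Let $Z(a)$, $a\in\Sigma$, be $N\times N$ matrices over an extension field
$\K$ of $\F$. If $\sum_{|w|=d}f(w)Z(w)\ne0$, then $d\le(2k-1)rN^2$.
\end{lemma}

\begin{proof}
For a nonterminal $A$ and $m\in[k]$, let $Y_{A,m}$ be the sum of
$\wt(T)\,t^{|w|}Z(w)$ over all trees $T$ with root $A$ and exactly $m$
turns, where $w$ is the word derived by $T$. Put $D=rN^2$, and collect the
entries of the matrices $Y_{A,m}$ in a vector $Y_m\in\K[[t]]^D$. Splitting
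each tree at its root gives
\[
 Y_m=(U+tV)Y_m+R_m .
\]
Here $U$ and $V$ are matrices over $\K$ that account for the unit rules and
the emitting rules, respectively. The vector $R_1$ is constant. For $m>1$
we have $R_m=\sum_{i=1}^{m-1}\beta(Y_i,Y_{m-i})$, where $\beta$ is a
bilinear map with constant coefficients that accounts for the rules
$A\to BC$.

Since the unit rules form no cycle, $U$ is nilpotent. Thus
$\delta=\det(I-U-tV)$ has constant term $1$. Both $\delta$ and the entries
of the adjugate of $I-U-tV$ have degree at most $D$. By induction on $m$,
the entries of $\delta^{2m-1}Y_m$ are polynomials of degree at most
$(2m-1)D$. Therefore
\[
 \delta^{2k-1}\sum_{m=1}^kY_{S,m}
 =\delta^{2k-1}\sum_w f(w)\,t^{|w|}Z(w)
\]
is a polynomial matrix of degree at most $(2k-1)D$. Its coefficient of
$t^d$ is $\sum_{|w|=d}f(w)Z(w)$, which is nonzero.
\end{proof}

\subsection{Periodic evaluation}

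Set
\[
 b=16k,\qquad P=4b^2r .
\]
We call the numbers $1,\dots,b+1$ \emph{windows}. Window $j$ is
\emph{small} if $j\equiv2$ or $3\pmod4$, and \emph{large} otherwise. In
particular, window $b+1$ is large. The \emph{period} of window $j$ is
\[
 p_j=\begin{cases}
 P&\text{if $j$ is small},\\
 P^3&\text{if $j$ is large and $j\le b$},\\
 d+1&\text{if $j=b+1$}.
 \end{cases}
\]
Introduce commuting indeterminates $\xi_{j,a,i}$ for $j\in[b+1]$,
$a\in\Sigma$ and $i\in\Z/p_j\Z$, and let $\K=\F(\xi)$. Define the weighted
cyclic shifts
\[
 X_j(a)=\sum_{i\in\Z/p_j\Z}\xi_{j,a,i}\,e_{i,i+1}.
\]
For a word $u=a_1\cdots a_n$, the only nonzero entry in row $0$ of $X_j(u)$
is the monomial
\[
 m_j(u)=\xi_{j,a_1,0}\,\xi_{j,a_2,1}\cdots\xi_{j,a_n,n-1}.
\]
If $|u|\le p_j$, then $m_j(u)$ determines $u$.

A \emph{length vector} is a tuple $\ell=(\ell_1,\dots,\ell_{b+1})$ of
nonnegative integers with sum $d$. For each length vector, put
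\[
 g_\ell=\sum_{|u_1|=\ell_1,\dots,|u_{b+1}|=\ell_{b+1}}
 f(u_1\cdots u_{b+1})\prod_{j=1}^{b+1}m_j(u_j).
\]
Since $p_{b+1}>d$, we have $g_{(0,\dots,0,d)}\ne0$. Let $c$ be the
lexicographically largest length vector with $g_c\ne0$. We distinguish two
cases, according to whether the last window is used.

\begin{lemma}\label{lem:covered}
If $c_{b+1}=0$, then $d\le 2kr(bP^3)^2$.
\end{lemma}

\begin{proof}
Consider the weighted finite automaton with states $(j,i)$, for $j\in[b]$
and $i\in\Z/p_j\Z$. On the letter $a$, it moves from $(j,i)$ to $(j,i+1)$
with weight $\xi_{j,a,i}$, and to $(j',1)$ with weight $\xi_{j',a,0}$ for
each $j<j'\le b$. Its transition matrices $Z(a)$ have dimension at most
$bP^3$.

The paths that start at $(1,0)$ and read $w$ correspond to the
factorizations $w=u_1\cdots u_b$, with empty factors allowed. Such a path
has weight $\prod_jm_j(u_j)$. Hence the entries in row $(1,0)$ of
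$\sum_{|w|=d}f(w)Z(w)$ add up to
\[
 \sum_{\ell:\ \ell_{b+1}=0}g_\ell .
\]
The polynomial $g_\ell$ is homogeneous of degree $\ell_j$ in the variables
of window $j$, so different summands cannot cancel. One summand is
$g_c\ne0$. Now apply Lemma~\ref{lem:degree}.
\end{proof}

The rest of the section shows that $c_{b+1}>0$ is impossible. For
$j\in[b]$, we cut the cycle of window $j$ by putting
\[
 E_j(a)=\xi_{j,a,0}\,e_{0,1},\qquad X'_j(a)=X_j(a)-E_j(a).
\]
Thus $X'_j$ is obtained from $X_j$ by setting all $\xi_{j,a,0}$ to zero.
Every walk of length at least $p_j$ on the cycle uses the deleted edge, so
\begin{equation}\label{eq:nilpotent}
 X'_j(u)=0\qquad\text{if }|u|\ge p_j .
\end{equation}
For a length vector $\ell$, define
\[
 H_\ell=\sum_{|u_1|=\ell_1,\dots,|u_{b+1}|=\ell_{b+1}}
 f(u_1\cdots u_{b+1})
 \Bigl(\bigotimes_{j=1}^b\bigl(X_j(u_j)-X'_j(u_j)\bigr)\Bigr)
 \otimes X_{b+1}(u_{b+1}).
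\]
Let $\Theta$ be the linear map that transposes the tensor factors with even
index and leaves the others unchanged.

We combine the matrices $H_\ell$ using a new variable $t$. Put
\[
 \Omega=(d+1)^{b+1},\qquad
 \omega_j=\Omega-(d+1)^{b-j}\quad(j\in[b]),\qquad
 \omega_{b+1}=\Omega .
\]
For a length vector $\ell$, we have
$\omega\cdot\ell=d\Omega-\sum_{j\le b}\ell_j(d+1)^{b-j}$. This number is at
most $d\Omega$, and it strictly decreases as $\ell$ increases
lexicographically. In contrast, every vector $\ell$ of nonnegative integers
with sum greater than $d$ satisfies
\begin{equation}\label{eq:long}
 \omega\cdot\ell\ge(d+1)\bigl(\Omega-(d+1)^{b-1}\bigr)>d\Omega .
\end{equation}
Define
\[
 H^*=\sum_{\ell}t^{\omega\cdot\ell}\,\Theta(H_\ell),
\]
where the sum is over all length vectors.

\begin{lemma}[Full rank]\label{lem:full}
Suppose that $c_{b+1}>0$. Then every matrix $H$ over $\K[t]$ with
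$H\equiv H^*\pmod{t^{d\Omega+1}}$ is nonsingular.
\end{lemma}

\begin{proof}
We first show that $c_j\ge p_j$ for every $j\in[b]$. Suppose that
$c_j<p_j$. For each word $v$ of length $d-c_1-\dots-c_{j-1}$, put
\[
 h_v=\sum_{|u_1|=c_1,\dots,|u_{j-1}|=c_{j-1}}
 f(u_1\cdots u_{j-1}v)\prod_{i<j}m_i(u_i).
\]
Since $g_c\ne0$, some $h_v$ is nonzero. Since $c_{b+1}>0$, there is a
length vector $c'$ that agrees with $c$ before position $j$, has
$c'_j=c_j+1$, and has $c'_i=0$ for $j<i\le b$. We have
\[
 g_{c'}=\sum_{|u|=c'_j,\ |u'|=c'_{b+1}}h_{uu'}\,m_j(u)\,m_{b+1}(u').
\]
As $c'_j\le p_j$, the monomials $m_j(u)m_{b+1}(u')$ are distinct. Their
variables do not occur in any $h_v$. Hence $g_{c'}\ne0$, contrary to the
choice of $c$.

Next, let $M_\ell$ be defined like $H_\ell$, but with $X_j(u_j)$ in place
of $X_j(u_j)-X'_j(u_j)$. Row $(i_j)_j$ of $M_\ell$ is zero outside column
$(i_j+\ell_j)_j$. The entry in that column is obtained from $g_\ell$ by the
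permutation of variables $\xi_{j,a,i}\mapsto\xi_{j,a,i+i_j}$. Thus
$M_\ell=0$ if $g_\ell=0$, and otherwise $M_\ell$ is a monomial matrix. In
the latter case $\Theta(M_\ell)$ is also a monomial matrix, because
$\Theta$ only reverses the direction of the shift in the even factors.

If $\ell$ is lexicographically larger than $c$, then $M_\ell=0$. The matrix
$H_\ell$ is a signed sum of specializations of $M_\ell$, so $H_\ell=0$ as
well. For $\ell=c$, equation~\eqref{eq:nilpotent} gives $H_c=M_c$. It
follows that
\[
 H\equiv t^{\omega\cdot c}\,\Theta(M_c)\pmod{t^{\omega\cdot c+1}}.
\]
Since $\Theta(M_c)$ is nonsingular, $\det H\ne0$.
\end{proof}

\subsection{Marks and partners}

We now expand $H^*$ as a sum over derivation trees. The starting point is
the telescoping identity
\begin{equation}\label{eq:telescope}
 X_j(a_1\cdots a_n)-X'_j(a_1\cdots a_n)
 =\sum_{i=1}^nX'_j(a_1\cdots a_{i-1})\,E_j(a_i)\,X_j(a_{i+1}\cdots a_n).
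\end{equation}
To record its terms, we use the ordered set of \emph{labels}
\[
 1^-<1^0<1^+<2^-<\dots<b^-<b^0<b^+<(b+1)^+ .
\]

\begin{definition}
A \emph{labelled tree} is a complete derivation tree with a label on each
position of its word. The labels must be nondecreasing from left to right,
and each of $1^0,\dots,b^0$ must occur exactly once. A position labelled
$j^-$, $j^0$ or $j^+$ lies \emph{in window $j$}. The position labelled
$j^0$ is the \emph{mark} of window $j$.
\end{definition}

To a letter $a$ with label $j^-$, $j^0$ or $j^+$ we assign the matrix
$t^{\omega_j}X'_j(a)$, $t^{\omega_j}E_j(a)$ or $t^{\omega_j}X_j(a)$,
respectively. For a labelled tree $T$, let $T_j$ be the product, from left
to right, of the matrices of its letters in window $j$. Put
\[
 \val(T)=\wt(T)\,\Theta(T_1\otimes\dots\otimes T_{b+1}).
\]
By~\eqref{eq:telescope}, the values of the labelled trees of length $d$ add
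up to $H^*$. For each shorter word $w$ and each labelling of $w$, the
values add up to a multiple of $f(w)=0$. Hence
\begin{equation}\label{eq:trees}
 H^*=\sum_{T\text{ of length at most }d}\val(T).
\end{equation}

The \emph{span} of a node is the interval of positions derived by its
subtree. In a basic grammar, every position is an endpoint of the span of
the node that emits it. We call the other endpoint its \emph{partner}. The
two coincide if the span has just one position.

\begin{definition}
Suppose that the partner of the mark of window $j$ lies in window $j'$. The
mark is \emph{good} if $j$ and $j'$ have different parity, or if $j$ is
large and $j'$ is small. Otherwise it is \emph{bad}.
\end{definition}

For a good mark we have $j'\ne j$. For a bad mark we have
$j'\equiv j\pmod2$, and even $j'\equiv j\pmod4$ if $j$ is large.

\begin{lemma}\label{lem:good}
Every labelled tree has a good mark.
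\end{lemma}

\begin{proof}
The tree has at most $k$ leaves, and so at most $k-1$ binary nodes. Delete
the edges from the binary nodes to their children. This leaves at most
$2k-1$ paths. On each path, the letters emitted by rules $A\to aB$ occupy
an interval of positions, which we call its \emph{left strand}. The letters
emitted by rules $A\to Ba$ likewise form its \emph{right strand}. The
nonempty strands partition the word into at most $4k-2$ intervals.

Divide the $16k$ marks into $4k$ groups of four consecutive marks. A
boundary between two adjacent strands splits at most one group. Hence some
group lies in a single strand. Let its marks be $x_1<x_2<x_3<x_4$. They lie
in windows $h+1,\dots,h+4$, where $4$ divides $h$. Let $v_i$ be the node
that emits $x_i$, let $y_i$ be the partner of $x_i$, and let $j_i$ be the
window of $y_i$.

We may assume that these four marks are bad. The spans of the $v_i$ are
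nested, and for either kind of strand this gives
$y_1\ge y_2\ge y_3\ge y_4$. The parities of the $j_i$ alternate. Therefore
\[
 j_1>j_2>j_3>j_4,\qquad j_1\equiv1\pmod4,\qquad j_4\equiv0\pmod4 .
\]

Suppose first that the strand is a left strand, so that $v_i$ has span
$[x_i,y_i]$. Put $j=j_4+1$. This window is large and odd, and $j_4<j<j_2$.
In particular $j\in[b]$, and its mark $z$ satisfies $y_4<z<y_2$. Thus $z$
lies in the span of $v_2$, to the right of the span of $v_4$. There is no
branching between $v_2$ and $v_4$. So $z$ is emitted by a rule $A\to Ba$ at
a node between them, and its partner lies in $[x_2,x_4]$. The window of
this partner is $h+2$, $h+3$ or $h+4$. The first and third of these are
even, and the second is small. Hence $z$ is good.

Now suppose that the strand is a right strand, so that $v_i$ has span
$[y_i,x_i]$. Put $j=j_1-1$. This window is large and even, and $j_3<j<j_1$.
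Its mark $z$ satisfies $y_3<z<y_1$. So $z$ is emitted by a rule $A\to aB$
at a node between $v_3$ and $v_1$, and its partner lies in $[x_1,x_3]$. The
window of this partner is $h+1$, $h+2$ or $h+3$. The first and third of
these are odd, and the second is small. Again $z$ is good.
\end{proof}

\subsection{The rank bound}

We cut every labelled tree at its first good mark. Let $j$ be the least
window whose mark is good. Let $v$ be the node that emits this mark, let
$A$ be the nonterminal rewritten at $v$, and let $\lambda$ be the label of
the partner. We call $(j,\lambda,A)$ the \emph{type} of the tree. Since
$\lambda$ does not belong to window $j$, there are at most $3b^2r$ types.

The \emph{inner part} $I$ of the tree is the subtree at $v$. The
\emph{outer part} $O$ is the rest of the tree, with a hole at $v$. Both
parts keep their labels. We write the tree as $O[I]$.

\begin{lemma}[Exchange]\label{lem:exchange}
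Let $O[I]$ and $O'[I']$ be labelled trees of the same type. Then $O[I']$ is
a labelled tree of that type, with outer part $O$ and inner part $I'$.
\end{lemma}

\begin{proof}
Let the type be $(j,\lambda,A)$. Both inner parts have root $A$, so $O[I']$
is a complete derivation tree. In both of them, the first letter has label
$\min(j^0,\lambda)$ and the last letter has label $\max(j^0,\lambda)$. Thus
the labels of $O[I']$ are nondecreasing. Moreover, each inner part contains
a label $i^0$ exactly when $i^0$ lies between these two labels, inclusive.
So each label $i^0$ occurs once in $O[I']$.

A mark in $I'$ has its partner in $I'$. The label of this partner is
therefore the same in $O[I']$ as in $O'[I']$. For a mark in $O$, the shape
of $O$ determines the partner: it is a particular letter of $O$, or the
first letter in the hole, or the last letter in the hole. The label of this
partner is therefore the same in $O[I']$ as in $O[I]$.

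It follows that the marks of windows $1,\dots,j-1$ are bad in $O[I']$. The
mark of window $j$ is emitted by the root of $I'$. Its partner has label
$\lambda$, and so it is good.
\end{proof}

For a type $\tau$, let $\mathcal O_\tau$ and $\mathcal I_\tau$ be the sets
of outer and inner parts of the labelled trees of type $\tau$ and length at
most $d$. These sets are finite. Define
\[
 F_\tau=\sum_{O\in\mathcal O_\tau}\sum_{I\in\mathcal I_\tau}\val(O[I]),
 \qquad H=\sum_\tau F_\tau .
\]
By Lemmas~\ref{lem:good} and~\ref{lem:exchange}, every labelled tree of
length at most $d$ occurs exactly once in $H$, and all other terms come
from longer labelled trees. By~\eqref{eq:long} and~\eqref{eq:trees},
\begin{equation}\label{eq:congruent}
 H\equiv H^*\pmod{t^{d\Omega+1}}.
\end{equation}

\begin{lemma}[Low rank]\label{lem:low}
For every type $\tau$ we have $\rho(F_\tau)\le1/P$.
\end{lemma}

\begin{proof}
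Let $\tau=(j,\lambda,A)$, and let $j'\ne j$ be the window of $\lambda$. For
an outer part $O$, let $O_i$ be the product of the matrices of its letters
in window $i$, transposed if $i$ is even. Define $I_i$ in the same way for
an inner part $I$. Put
\[
 \mathbf O=\sum_{O\in\mathcal O_\tau}\wt(O)\bigotimes_{i=1}^{b+1}O_i,
 \qquad
 \mathbf I=\sum_{I\in\mathcal I_\tau}\wt(I)\bigotimes_{i=1}^{b+1}I_i .
\]

If $j<j'$, then the mark of window $j$ is the first letter of every
$I\in\mathcal I_\tau$. If $j>j'$, it is the last letter of every such $I$.
Its matrix is a multiple of $e_{0,1}$. So the matrices $I_j$ are all
supported on one common row, or all on one common column. Hence
\begin{equation}\label{eq:inner}
 \rho(\mathbf I)\le1/p_j .
\end{equation}

Now consider the tensor factors of $\val(O[I])$. A window
$i\notin\{j,j'\}$ has all its letters in one of the two parts. One of $O_i$
and $I_i$ is then the identity, and the factor equals both $O_iI_i$ and
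$I_iO_i$. In window $\min(j,j')$, the outer letters precede the inner
letters. In window $\max(j,j')$, they follow the inner letters.
Transposition reverses the order of a product. This leaves two cases.

\emph{Case 1: $j$ and $j'$ have different parity.} Exactly one of these two
factors is transposed. So they are $O_jI_j$ and $O_{j'}I_{j'}$, or they are
$I_jO_j$ and $I_{j'}O_{j'}$. Which alternative holds depends only on
$\tau$. Since $\wt(O[I])=\wt(O)\wt(I)$, we get
$F_\tau=\mathbf O\mathbf I$ or $F_\tau=\mathbf I\mathbf O$.
By~\eqref{eq:inner}, $\rho(F_\tau)\le1/p_j\le1/P$.

\emph{Case 2: $j$ and $j'$ have the same parity.} As the mark is good,
$p_j=P^3$ and $p_{j'}=P$. The two factors are now $O_jI_j$ and
$I_{j'}O_{j'}$, or they are $I_jO_j$ and $O_{j'}I_{j'}$. Expand
\[
 O_{j'}=\sum_{x,y\in\Z/P\Z}O_{j'}(x,y)\,e_{x,y}.
\]
Let $\mathbf O_{x,y}$ be defined like $\mathbf O$, with the factor $O_{j'}$
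replaced by $O_{j'}(x,y)$ times the identity. Let $\mathbf E_{x,y}$ be the
tensor product with $e_{x,y}$ in position $j'$ and identities elsewhere. In
the two alternatives, respectively,
\[
 F_\tau=\sum_{x,y}\mathbf O_{x,y}\,\mathbf I\,\mathbf E_{x,y}
 \qquad\text{or}\qquad
 F_\tau=\sum_{x,y}\mathbf E_{x,y}\,\mathbf I\,\mathbf O_{x,y}.
\]
There are $P^2$ summands. By~\eqref{eq:inner},
$\rho(F_\tau)\le P^2/P^3=1/P$.
\end{proof}

\begin{theorem}\label{thm:witness}
Let $G_1$ and $G_2$ be inequivalent $k$-turn weighted grammars of total
size $s$, over any field. Then their series differ on a word of length at
most $2^{69}(s+1)^7k^{15}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:basic}, the difference $f$ of their series is the series
of a basic $k$-turn grammar with $r\le s+1$ nonterminals. Let $d$ be the
order of $f$. We may assume that $d\ge1$. Lemma~\ref{lem:low} gives
\[
 \rho(H)\le\frac{3b^2r}{P}=\frac34 ,
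\]
so $H$ is singular. By~\eqref{eq:congruent} and Lemma~\ref{lem:full}, we
must have $c_{b+1}=0$. Lemma~\ref{lem:covered} now gives
\[
 d\le2kr\,b^2(4b^2r)^6=2^{13}\,k\,r^7b^{14}=2^{69}r^7k^{15}.\qedhere
\]
\end{proof}

\section{Equivalence tests}

\subsection{A given number of turns}

It remains to compare two grammars on all short words. This is the standard
reduction to polynomial identity testing, which we include for
completeness. We use the following fact~\cite{Sch80,Zip79}. If the
variables of a nonzero polynomial of degree at most $D$ are chosen
independently and uniformly from a set of $2D$ field elements, then its
value is nonzero with probability at least $1/2$.

\begin{theorem}\label{thm:test}
There is a randomized algorithm that takes an integer $k$ and two $k$-turn
weighted grammars, or pushdown automata, over $\Q$, and runs in time
polynomial in the input length and in $k$. It always accepts equivalent
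inputs. It rejects inequivalent inputs with probability at least $1/2$.
\end{theorem}

\begin{proof}
Use Lemmas~\ref{lem:pda} and~\ref{lem:basic} to construct a basic $k$-turn
grammar, with $r$ nonterminals, for the difference $f$ of the two series.
Let $D$ be the bound from Theorem~\ref{thm:witness}. Then $f=0$ if and only
if the commutative polynomials
\[
 \Phi_n=\sum_{a_1,\dots,a_n\in\Sigma}f(a_1\cdots a_n)\,
 z_{1,a_1}\cdots z_{n,a_n},\qquad 0\le n\le D,
\]
are all zero. The algorithm chooses the $z_{i,a}$ independently and
uniformly from $[2D]$. It accepts if every $\Phi_n$ evaluates to zero. This
gives the stated error bound.

To evaluate the $\Phi_n$, define $v(A,m,i,j)$ for $m\in[k]$ and
$0\le i\le j\le D$. It is the sum of
$\wt(T)\,z_{i+1,a_{i+1}}\cdots z_{j,a_j}$ over all trees $T$ with root $A$,
with $m$ turns, and of length $j-i$, where $a_{i+1}\cdots a_j$ is the word
derived by $T$. Then $\Phi_n=\sum_mv(S,m,0,n)$. Splitting at the root gives
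a recurrence with polynomially many terms. A binary rule decreases $m$, an
emitting rule decreases $j-i$, and the unit rules form no cycle. So all
values can be computed by dynamic programming.

Each tree involved has fewer than $D+2k$ nodes that do not use a unit rule.
Hence it has at most $L=r(D+2k)$ nodes. If the grammar has $R$ rules, there
are at most $(R+1)^L$ such trees. If $q$ is a common denominator of the
rule weights, then $q^L$ is a common denominator of the tree weights. Thus
all numbers in the computation have polynomial bit length.
\end{proof}

\begin{corollary}\label{cor:unambiguous}
Language equivalence of unambiguous $k$-turn grammars and pushdown automata
is in $\mathsf{coRP}$, where $k$ is part of the input and is written in
unary.
\end{corollary}

\begin{proof}
Give every rule or transition weight $1$. The series is then the
characteristic function of the language, and Theorem~\ref{thm:test}
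applies.
\end{proof}

Here unambiguity is a promise on the input. The corollary includes
deterministic automata that accept by final state. To put such an automaton
in our form, keep the top stack symbol in the state. Also allow the
automaton to stop and empty its stack at the first final state visited
since it last read a letter, or since the start if it has read none. The
result is unambiguous, has polynomial size, and makes at most one more
turn.

A grammar is \emph{metalinear} if its start symbol occurs on no right-hand
side and every rule for another nonterminal has at most one nonterminal on
its right-hand side. A metalinear grammar of size $s$ is $s$-turn. So we
also get the following.

\begin{corollary}
Multiplicity equivalence of metalinear grammars over $\Q$ is in
$\mathsf{coRP}$, with no restriction on the length of the start rules.
\end{corollary}

\subsection{Arbitrary finite-turn grammars}

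\begin{corollary}\label{cor:ultralinear}
Two inequivalent finite-turn weighted grammars of total size $s$, over any
field, have a witness of length $2^{O(s)}$. There are such pairs whose
shortest witness has length $2^{\Omega(s)}$. Over $\Q$, equivalence of
finite-turn weighted grammars and pushdown automata can be tested in
randomized exponential time with one-sided error.
\end{corollary}

\begin{proof}
Consider the basic grammar from Lemma~\ref{lem:basic}, with $r\le s+1$
nonterminals. Suppose that a root-to-leaf path of a complete tree contains
two binary nodes with the same nonterminal. Repeating the part between them
gives complete trees with arbitrarily many turns, which is impossible. So
every such path has at most $r$ binary nodes, and both input grammars are
$2^r$-turn. Theorems~\ref{thm:witness} and~\ref{thm:test} with $k=2^r$ give
the upper bounds. For automata, apply Lemma~\ref{lem:pda} first.

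For the lower bound, take the rules $A_0\to a$ and $A_i\to A_{i-1}A_{i-1}$
for $i\in[m]$, all of weight $1$, with start symbol $A_m$. This grammar has
size $O(m)$ and is $2^m$-turn. It differs from the empty grammar only on
the word $a^{2^m}$.
\end{proof}

\section{Discussion}

The last example shows that a witness can need length $k$ when
$s=O(\log k)$. So the polynomial dependence on $k$ in
Theorem~\ref{thm:witness} cannot be avoided. We leave three questions.
\begin{enumerate}
\item What are the best exponents in Theorem~\ref{thm:witness}? We have not
tried to optimize them.
\item Can the test of Theorem~\ref{thm:test} be derandomized? A homogeneous
noncommutative circuit of degree $d$ can be written as a $d$-turn grammar.
So a deterministic test with the same running time would give
deterministic polynomial-time identity testing for noncommutative circuits
of polynomial degree.
\item Can a rank argument bound witnesses for arbitrary context-free
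grammars? Our proof does not do this. Without a bound on the turns, every
mark can have its partner in its own window, and Lemma~\ref{lem:good}
fails.
\end{enumerate}

\end{document}
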